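\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}

\title{A Dual Basis for the Quasi-Partition Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Daugherty and Orellana that the quasi-partition algebra $QP_k(n)$ has a basis indexed by set partitions without singletons. The proof exhibits the dual basis, which consists of simple tensors built from roots of unity. It covers the optimal range $n\geq 2k$ and gives a closed formula for the coordinates of every element. We also show, without computing any structure constants, that their generators generate $QP_k(n)$ for every $n\geq 2$.
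\end{abstract}

\maketitle

\section*{Introduction}

We give a direct proof of the basis theorem for the \emph{quasi-partition algebra}. Let $V$ be the permutation representation of the symmetric group $S_n$. The partition algebra $P_k(n)$ of Martin \cite{Martin} and Jones \cite{Jones} acts on $V^{\otimes k}$, and Jones proved that its diagrams form a basis of $\End_{S_n}(V^{\otimes k})$ when $n\geq 2k$. Daugherty and Orellana \cite{DO} replaced $V$ by the reflection representation $W\subset V$ and studied
\[
QP_k(n)=\End_{S_n}(W^{\otimes k}).
\]
If $\pi:V\to W$ is the projection, each diagram $d$ gives an element $\bar d=\pi^{\otimes k}\circ d$ of $QP_k(n)$. Their main theorem \cite[Theorem 2.5]{DO} says that the $\bar d$ for which $d$ has no singleton block form a basis.

The proof in \cite{DO}, which applies for $n\geq 2k+1$, expands each $\bar d$ in the diagrams of $P_k(n-1)$. The shortest route we know in the literature is that of Orellana, Wallace and Zabrocki \cite{OWZ}, who realize the algebra as $\pi^{\otimes k}P_k(n)\pi^{\otimes k}$ for $n\geq 2k$. There $\bar d$ equals $d$ plus a combination of diagrams with singletons. In both approaches a triangular expansion reduces linear independence to Jones's theorem. The usual proof of that theorem makes a second triangular change of basis, between diagrams and orbit sums \cite{HR}. The dimension of $QP_k(n)$ can also be found from characters, as Benkart, Halverson and Harman \cite{BHH} did for all $n$.

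We replace both triangular steps by one evaluation, whose matrix is diagonal. To a block of size $r$ we attach the vector supported on that block whose entries are the $r$th roots of unity. The tensor products of these vectors are, up to scalars, dual to the diagrams. Moreover, such a vector lies in $W$ exactly when $r\geq2$, which accounts for the condition on singletons. The whole proof consists of Lemma \ref{lem:dual} and Theorem \ref{thm:basis}. It does not expand $\pi^{\otimes k}$, order the set partitions, or assume Jones's theorem.

These vectors come from probability. Good \cite{Good} used the one-block case to express a cumulant as a single moment, and Lehner \cite[Proposition 2.8]{Lehner} gave the construction for an arbitrary set partition. Lemma \ref{lem:dual} is the linear algebra behind their formulas; see also \cite{Gabriel} for the relation between cumulants and Schur--Weyl duality. Our observation is that the tensors attached to partitions without singletons already lie in a tensor power of $W$, so that they prove the basis theorem.

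We then recover the dimension formula and the product rule of \cite{DO}. In the last section we prove their theorem on generators \cite[Corollary 3.3]{DO} for every $n\geq 2$. In place of the calculations in \cite[Appendix A]{DO}, we use the idea of Jones's basic construction \cite{JonesIndex}, which was applied to Brauer algebras in \cite{Wenzl} and to partition algebras in \cite{HR}. The description of the irreducible representations in \cite[Section 4]{DO} does not depend on the basis or the generators, and we do not revisit it.

\section{The Partition Algebra}

This section fixes notation and writes the usual action of a diagram as a multilinear form. Throughout, $n\geq 2$ and $k\geq 1$.

\subsection{Set partitions and diagrams}
Write $[k]=\{1,\dots,k\}$ and $[k']=\{1',\dots,k'\}$. A \emph{diagram} is a set partition of $[k]\cup[k']$, drawn with $[k]$ as the top row and $[k']$ as the bottom row. A block with one element is a \emph{singleton}, and $\cD$ denotes the set of diagrams without singletons. The Bell number $B(m)$ counts the set partitions of an $m$-element set.

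The diagrams form a basis of $P_k(n)$. To multiply $d_1$ by $d_2$, glue the bottom row of $d_1$ to the top row of $d_2$, and let $d_1*d_2$ be the partition induced on the two outer rows. Then $d_1d_2=n^{\ell}(d_1*d_2)$, where $\ell$ counts the components confined to the middle row.

\subsection{Diagrams as invariant forms}\label{sec:forms}
Let $V=\C^n$, with basis $v_1,\dots,v_n$ permuted by $S_n$, and write $x(i)$ for the $i$th coordinate of $x\in V$. The bilinear pairing $\langle x,y\rangle=\sum_i x(i)y(i)$ is nondegenerate and $S_n$-invariant. We extend it to tensor powers factor by factor.

For a finite set $K$, a \emph{form on $V^K$} is a multilinear function of a family $x=(x_a)_{a\in K}$ of vectors in $V$. It is \emph{invariant} if it is unchanged when the same element of $S_n$ is applied to every $x_a$. Each set partition $d$ of $K$ defines an invariant form
\begin{equation}\label{eq:Fd}
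F_d(x)=\prod_{B\in d}\Big(\sum_{i=1}^n\ \prod_{a\in B}x_a(i)\Big).
\end{equation}
Its value on a family of basis vectors $(v_{i_a})_{a\in K}$ is $1$ if $a\mapsto i_a$ is constant on each block of $d$, and is $0$ otherwise.

When $K=[k]\cup[k']$, the formula
\begin{equation}\label{eq:Fg}
F_g(x)=\big\langle x_1\otimes\cdots\otimes x_k,\ g(x_{1'}\otimes\cdots\otimes x_{k'})\big\rangle
\end{equation}
identifies the elements $g\in\End_{S_n}(V^{\otimes k})$ with the invariant forms on $V^K$. In the standard action of $P_k(n)$ on $V^{\otimes k}$, a diagram $d$ acts as the operator whose form is \eqref{eq:Fd}.

\section{The Quasi-Partition Algebra}

We first note that passing from $d$ to $\bar d$ amounts to restricting a form. We then prove the basis theorem and draw its consequences.

\subsection{Projection and restriction}
We have the orthogonal decomposition of $S_n$-modules $V=W\oplus T$, where
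\[
W=\Big\{x\in V\ \Big|\ \sum_i x(i)=0\Big\}\qquad\text{and}\qquad T=\C(v_1+\cdots+v_n).
\]
Let $\pi:V\to W$ be the projection along $T$. For $d\in P_k(n)$, let $\bar d\in QP_k(n)$ be the restriction of $\pi^{\otimes k}\circ d$ to $W^{\otimes k}$.

The pairing is nondegenerate on $W$, so \eqref{eq:Fg} also identifies $QP_k(n)$ with the invariant forms on $W^{[k]\cup[k']}$. Write $\bar F_d$ for the restriction of $F_d$ to $W^K$. Since $\langle w,\pi x\rangle=\langle w,x\rangle$ for $w\in W$ and $x\in V$, the form of $\bar d$ is $\bar F_d$.

\subsection{The basis and its dual}
Suppose that $n\geq |K|$, and label the elements of $K$ so that $K\subseteq[n]$. For a nonempty subset $C=\{a_1<\cdots<a_r\}$ of $K$, put
\[
u_C=v_{a_1}+\zeta_r v_{a_2}+\cdots+\zeta_r^{\,r-1}v_{a_r},
\]
where $\zeta_r$ is a primitive $r$th root of unity. If $r\geq2$, the coordinates of $u_C$ sum to zero, so $u_C\in W$. For a set partition $c$ of $K$, let $u^c\in V^K$ be the family whose $a$th member is $u_C$, where $C$ is the block of $c$ containing $a$. Put $z_c=\prod_{C\in c}|C|$.

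\begin{lemma}\label{lem:dual}
For set partitions $c$ and $d$ of $K$,
\[
F_d(u^c)=\begin{cases} z_c&\text{if } d=c,\\ 0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Consider the factor of \eqref{eq:Fd} belonging to a block $B\in d$. If $B$ meets two blocks of $c$, the factor is zero, because the vectors $u_C$ with $C\in c$ have disjoint supports. If $B\subseteq C\in c$ and $|C|=r$, the factor is $\sum_{j=0}^{r-1}\zeta_r^{\,j|B|}$. Since $1\leq|B|\leq r$, this sum is $r$ when $B=C$ and is zero otherwise.
\end{proof}

\begin{example}
Let $K=\{1,2,3,4\}$, $e=\{\{1,2\},\{3,4\}\}$ and $b=\{K\}$. Then
\[
u^e=(v_1-v_2,\ v_1-v_2,\ v_3-v_4,\ v_3-v_4)\qquad\text{and}\qquad u^b=(u,u,u,u),
\]
where $u=v_1+\sqrt{-1}\,v_2-v_3-\sqrt{-1}\,v_4$. We have $F_e(u^e)=F_b(u^b)=4$. On the other hand, $F_b(u^e)=0$ because of the disjoint supports, and $F_e(u^b)=\langle u,u\rangle^2=0$.
\end{example}

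\begin{theorem}\label{thm:basis}
If $n\geq|K|$, the forms $\bar F_d$, for $d$ a set partition of $K$ without singletons, are a basis of the invariant forms on $W^K$. In particular, if $n\geq 2k$, then $\{\bar d\mid d\in\cD\}$ is a basis of $QP_k(n)$, and every $g\in QP_k(n)$ satisfies
\begin{equation}\label{eq:coords}
g=\sum_{d\in\cD}\frac{F_g(u^d)}{z_d}\,\bar d.
\end{equation}
\end{theorem}

\begin{proof}
The value of an invariant form on $(v_{i_a})_{a\in K}$ depends only on which of the indices $i_a$ are equal. So the space of invariant forms on $V^K$ has dimension at most $B(|K|)$. By Lemma \ref{lem:dual}, the $B(|K|)$ forms $F_d$ are linearly independent, and hence they span this space.

An invariant form $F$ on $W^K$ is the restriction of the invariant form $x\mapsto F((\pi x_a)_{a\in K})$ on $V^K$, so it is a combination of the $\bar F_d$. If $\{a\}$ is a block of $d$, then $F_d$ has the factor $\sum_i x_a(i)$, and $\bar F_d=0$. Thus $F=\sum_d\alpha_d\bar F_d$, summed over the $d$ without singletons.

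If $c$ has no singletons, then $u^c\in W^K$, and Lemma \ref{lem:dual} gives $F(u^c)=\alpha_cz_c$. So the coefficients are unique, and they are as stated in \eqref{eq:coords}.
\end{proof}

The first paragraph of this proof is also a proof of Jones's isomorphism $P_k(n)\cong\End_{S_n}(V^{\otimes k})$ for $n\geq 2k$. We turn to three consequences of the theorem.

\begin{corollary}
If $n\geq 2k$, then
\[
\dim QP_k(n)=|\cD|=1+\sum_{j=1}^{2k}(-1)^{j-1}B(2k-j).
\]
\end{corollary}

\begin{proof}
Let $a(m)$ count the partitions of $[m]$ without singletons, so that $a(0)=1$. Given a partition of $[m]$ with at least one singleton, merge all its singletons with a new element $m+1$. This is a bijection onto the partitions of $[m+1]$ without singletons. It gives the familiar recurrence $B(m)=a(m)+a(m+1)$, and so the alternating sum telescopes to $a(2k)-1$.
\end{proof}

The next corollary shows that the bound $n\geq 2k$ cannot be lowered.

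\begin{corollary}\label{cor:small}
If $n<2k$, the elements $\bar d$ with $d\in\cD$ span $QP_k(n)$ but are linearly dependent.
\end{corollary}

\begin{proof}
Let $K=[k]\cup[k']$. An invariant form on $V^K$ extends to an $S_{2k}$-invariant form on $(\C^{2k})^K$: on families of basis vectors, keep the value attached to each pattern of equal indices, and use zero when there are more than $n$ distinct indices. The extension is a combination of the $F_d$, and hence so is the original form. The second paragraph of the proof of Theorem \ref{thm:basis} now gives spanning.

For dependence we use the classical antisymmetrization argument. For any indices $i_a\in[n]$, the matrix $(\delta_{i_a,i_b})_{a,b\in K}$ has two equal rows. Expanding its determinant, and grouping the permutations of $K$ by their partition into cycles, gives
\[
\sum_d\Big(\prod_{B\in d}(-1)^{|B|-1}(|B|-1)!\Big)F_d=0.
\]
On $W^K$ this is a relation among the $\bar d$ with $d\in\cD$ in which every coefficient is nonzero.
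\end{proof}

For the product rule we use the idempotent $\pi^{\otimes k}\in P_k(n)$, as in \cite{OWZ}. For $U\subseteq[k]$, let $p_U$ be the diagram with blocks $\{j\},\{j'\}$ for $j\in U$ and $\{j,j'\}$ for $j\notin U$.

\begin{corollary}\label{cor:product}
For $d_1,d_2\in\cD$,
\[
\bar d_1\bar d_2=\sum_{U\subseteq[k]}\Big(-\frac1n\Big)^{|U|}\,\overline{d_1p_Ud_2}.
\]
Hence $\bar d_1\bar d_2$ is a combination of those $\bar d$ for which $d\in\cD$ refines $d_1*d_2$, with coefficients that are Laurent polynomials in $n$.
\end{corollary}

\begin{proof}
On $V$ we have $\pi=\id-\frac1n p$, where $p$ is the matrix of ones. So $\pi^{\otimes k}=\sum_U(-1/n)^{|U|}p_U$, which gives the formula. Inserting $p_U$ between $d_1$ and $d_2$ only cuts connections. Therefore $d_1p_Ud_2$ is a power of $n$ times a refinement of $d_1*d_2$, and neither the exponent nor the refinement depends on $n$. Refinements with a singleton contribute zero.
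\end{proof}

\subsection{The generic algebra and the embedding in $P_k(n-1)$}
Replacing $n$ by an indeterminate $x$ in the coefficients of Corollary \ref{cor:product} defines a product on the $\C(x)$-span of $\cD$. It is associative because it is associative at every integer $n\geq 2k$. This is the generic algebra $QP_k(x)$ of \cite{DO}.

The stabilizer $S_{n-1}$ of $1$ permutes the basis $v_2-v_1,\dots,v_n-v_1$ of $W$. So for $n\geq 2k+1$ we also recover the embedding
\[
QP_k(n)\subseteq\End_{S_{n-1}}(W^{\otimes k})\cong P_k(n-1).
\]

\section{Generators}

In this section we obtain the generators of \cite{DO} by induction on $k$. They come from the following diagrams, in which every vertex not shown lies in a block $\{j,j'\}$:
\begin{align*}
s_i&:\ \{i,(i+1)'\},\ \{i+1,i'\}, & e_i&:\ \{i,i+1\},\ \{i',(i+1)'\},\\
b_1&:\ \{1,2,1',2'\}, & t_1&:\ \{1,2,1'\},\ \{3,2',3'\},\\
h_1&:\ \{1,2,3\},\ \{1',2',3'\}.
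\end{align*}
Let $\cG=\{s_1,\dots,s_{k-1},e_1,b_1,t_1,h_1\}$, omitting any diagram that needs more than $k$ columns.

We say that an element of $QP_k(n)$ \emph{factors through} an $S_n$-module $M$ if it equals $\phi\psi$ for some $S_n$-maps $\psi:W^{\otimes k}\to M$ and $\phi:M\to W^{\otimes k}$. It then factors through every module that has $M$ as a direct summand. The following lemma is the standard step of the basic construction.

\begin{lemma}\label{lem:factor}
Let $k\geq3$. Every element of $QP_k(n)$ that factors through $W^{\otimes(k-2)}$ has the form $(f\otimes\id_W)\,\bar e_{k-1}\,(g\otimes\id_W)$ with $f,g\in QP_{k-1}(n)$.
\end{lemma}

\begin{proof}
Put $M=W^{\otimes(k-2)}$ and choose an orthonormal basis $(y_j)$ of $W$. The maps $\varepsilon:W\otimes W\to\C$ and $\eta:\C\to W\otimes W$ given by $\varepsilon(x\otimes y)=\langle x,y\rangle$ and $\eta(1)=\sum_jy_j\otimes y_j$ are $S_n$-maps. Comparing forms shows that $\bar e_{k-1}=\id_M\otimes\eta\varepsilon$. Given a factorization $\phi\psi$ through $M$, define $S_n$-endomorphisms of $M\otimes W$ by
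\[
f=(\id_{M\otimes W}\otimes\varepsilon)(\phi\otimes\id_W),\qquad
g=(\psi\otimes\id_W)(\id_{M\otimes W}\otimes\eta).
\]
Since $\sum_j\langle y,y_j\rangle y_j=y$ for $y\in W$, we have
\[
(f\otimes\id_W)(\id_M\otimes\eta)=\phi,\qquad (\id_M\otimes\varepsilon)(g\otimes\id_W)=\psi.
\]
Composing these two identities proves the lemma.
\end{proof}

\begin{theorem}
For all $n\geq2$ and $k\geq1$, the set $\{\bar d\mid d\in\cG\}$ generates $QP_k(n)$ as a unital algebra.
\end{theorem}

\begin{proof}
Since $QP_k(2)=\C$, we may assume that $n\geq3$. Let $A$ be the subalgebra generated by this set. By Theorem \ref{thm:basis} and Corollary \ref{cor:small}, it suffices to show that $\bar d\in A$ for each $d\in\cD$. For $k\leq2$, the set $\cD$ consists of $\cG$ and the identity. So let $k\geq3$, and assume by induction that $A$ contains $QP_{k-1}(n)\otimes\id_W$.

The $\bar s_i$ generate all permutations of the tensor factors. Hence whether $\bar d$ lies in $A$ is unaffected by permuting the vertices within either row of $d$. In particular $\bar e_{k-1}\in A$, and by Lemma \ref{lem:factor}, $A$ contains every element that factors through $W^{\otimes(k-2)}$. Now let $d\in\cD$, and let $r$ be the number of its blocks that meet both rows.

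\medskip
\noindent\textsl{Case 1: $r\geq k-1$.}
A block contained in one row would use at least two vertices of that row and force $r\leq k-2$. So every block meets both rows. If $r=k$, then $d$ is a permutation. If $r=k-1$, each row has exactly one pair of vertices that share a block. After permuting within the rows, $d$ is $b_1$ if these two pairs lie in the same block, and is $t_1$ if they do not. Thus $\bar d\in A$.

\medskip
\noindent\textsl{Case 2: $r\leq k-2$.}
The operator $d$ is a composite of $S_n$-maps $V^{\otimes k}\to V^{\otimes r}\to V^{\otimes k}$. The first map kills a basis tensor unless its indices are constant on the bottom part of each block, and otherwise records the indices on the $r$ blocks that meet both rows. The second copies these indices to the top parts of those blocks, and sums over one index for each block contained in the top row. Since $V=W\oplus T$, it follows that $\bar d$ is a sum of elements each of which factors through some $W^{\otimes j}$ with $0\leq j\leq k-2$.

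Coordinatewise multiplication is an $S_n$-map $W\otimes W\to V$. It is onto, because it sends $(v_a-v_b)\otimes(v_a-v_c)$ to $v_a$ when $a,b,c$ are distinct. By Maschke's theorem, $W$ and $T$ are both direct summands of $W^{\otimes2}$. So $W^{\otimes j}$ is a summand of $W^{\otimes(j+1)}$ for $j\geq1$, and $W^{\otimes0}$ is a summand of $W^{\otimes2}$. Each term of our sum therefore factors through $W^{\otimes(k-2)}$, and lies in $A$, unless $k=3$ and $j=0$.

In that remaining case, the form of the term is a product
\[
F'(x_1,x_2,x_3)\,F''(x_{1'},x_{2'},x_{3'})
\]
of two invariant trilinear forms on $W$. A three-element set has only one partition without singletons. By Theorem \ref{thm:basis} with $|K|=3$, the term is a multiple of $\bar h_1$, so it also lies in $A$.
\end{proof}

\end{document}
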